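\documentclass{article}

\usepackage[square,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\osc}{\mathfrak{osc}}
\newcommand{\se}{\mathfrak{se}(2)}
\newcommand{\Diff}{\mathrm{Diff}_{\mathrm{vol}}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\F}{\mathcal{F}_0}
\newcommand{\dB}{\partial\mathcal{B}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\M}{\mathbb{M}}

\title{Stream Functions and the Reduction \\ of a Rigid Body in Potential Flow with Circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Vankerschaver, Kanso and Marsden that a planar rigid body in potential flow with circulation reduces, under particle relabeling, to a magnetic system on $T^\ast SE(2)$. The proof uses neither a connection nor the theory of cotangent bundle reduction. We write the equality of mixed partial derivatives in terms of stream functions that vanish on the body, and obtain the magnetic term by letting the point tend to infinity. The Chaplygin-Lamb equations follow at once. The same identity is the Maurer-Cartan equation of the oscillator group, which explains why the motion is a geodesic flow on that group.
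\end{abstract}

\tableofcontents

\section{Introduction}

We study a rigid body of arbitrary shape moving through an unbounded planar ideal fluid, with no vorticity in the fluid and a circulation $\Gamma$ around the body. The circulation produces the \emph{Kutta-Zhukowski force}, a lift perpendicular to the velocity. The equations of motion are due to Chaplygin and Lamb (see \cite{Lamb}), and their Hamiltonian structure is described in \cite{BoMa06}.

\cite{VKM10} explained where this structure comes from. Following \cite{Ar66}, they take the configurations of body and fluid together and divide by the \emph{\textbf{particle relabeling symmetry}}. Their main theorem, which closes their section~4.1, identifies the symplectic quotient with $T^\ast SE(2)$, carrying the canonical form plus a magnetic term proportional to $\Gamma$. Their proof applies the cotangent bundle reduction theorem of \cite{MMOPR} to the Neumann connection. To evaluate the magnetic term they use the curvature formula of \cite{Mo86} and \cite{VKM09}, the Cartan structure equation, and a commutator identity from \cite{MW83}. They then observe that the resulting bracket is a Lie-Poisson bracket for the \emph{\textbf{oscillator group}}, and ask whether this group can be obtained directly from the unreduced system.

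In this paper we prove the same theorem by calculus in the plane. A virtual displacement of the fluid has a stream function that vanishes at infinity. On the body it agrees with the stream function $h$ of a rigid motion, which is a combination of $1$, $X$, $Y$ and $X^2+Y^2$. The displacement of the body determines $h$ except for an additive constant $\kappa$. Integration by parts shows that the circulation contributes $\Gamma\kappa$ to the canonical one-form. The equality of mixed partial derivatives, read at infinity, gives
\[
	\partial_i h_j-\partial_j h_i+\{h_i,h_j\}=0,
\]
and the constant part of this identity says that $-\dd\kappa$ is the area form. These two steps, propositions~\ref{prop:theta} and~\ref{prop:mc}, replace all the tools listed above. They also produce the oscillator algebra, as the span of the four polynomials.

\paragraph{Relation with Earlier Work.} We know of no proof of the reduction theorem for a body of arbitrary shape other than that of \cite{VKM10}. \cite{We14} avoids the curvature computation for bodies interacting with point vortices, but assumes zero circulation around the bodies and still relies on cotangent bundle reduction. The equations of motion can be derived by integrating the pressure, as in \cite{Lamb} or, for bounded domains, \cite{GLMS19}; this does not identify the reduced symplectic form. \cite{GNV13} start from the equations and describe them on a central extension.

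Several ingredients of our argument are well known. The Poisson bracket of stream functions is a standard model for the Lie algebra of area-preserving maps (see \cite{MW83}), and our polynomials are the usual realization of the oscillator algebra of \cite{St67}. The constant $\kappa$ is essentially the flux across Kelvin's cut, which \cite{VKM10} suggest in their outlook as a route to the oscillator group. Central extensions built from fluxes of area-preserving maps appear in \cite{Ma19}. For superfluid vortices, the interpretation of the Magnus force through an enclosed area, and its evaluation far from the core, go back to \cite{HW85} and \cite{TAN96}.

\paragraph{Outline of this Paper.} Section~\ref{sec:class} recalls the classical description of the flow, and section~\ref{sec:geom} sets up the phase space. We prove the reduction theorem and derive the equations of motion in section~\ref{sec:red}. The oscillator group is treated in section~\ref{sec:osc}, and section~\ref{sec:out} contains some concluding remarks.

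\section{The Body and the Fluid: Classical Description}
\label{sec:class}

Let $\mathcal{B}\subset\mathbb{R}^2$ be a compact body bounded by a smooth Jordan curve, and let $\F$ be the closure of its complement. The fluid has unit density. We orient $\dB$ counterclockwise, and write $\mathbf{n}$ for the unit normal pointing into the fluid and $\mathbf{b}_3$ for the unit normal to the plane. All fields are expressed in body coordinates $\mathbf{X}=(X,Y)$, with $r=\Vert\mathbf{X}\Vert$ and $dV=\dd X\wedge\dd Y$.

The position of the body is an element $g=(R_\theta,\mathbf{x}_0)$ of $SE(2)$, where $\mathbf{x}_0=(x_0,y_0)$. Its velocity $\zeta=g^{-1}\dot g=(\Omega,\mathbf{V})\in\se$ is identified with the vector field $\mathbf{V}+\Omega\,\mathbf{b}_3\times\mathbf{X}$. Its kinetic energy is $\frac12\zeta^T\M_b\zeta$, with $\M_b$ symmetric and positive definite.

\paragraph{Potential Flow.} We use the classical solution of the exterior Neumann problem (see \cite{Lamb} or \cite{MT68}). For each $\zeta\in\se$ and $\Gamma\in\mathbb{R}$ there is exactly one smooth divergence-free, irrotational field $\mathbf{u}$ on $\F$ that vanishes at infinity, satisfies $\mathbf{u}\cdot\mathbf{n}=\zeta\cdot\mathbf{n}$ on $\dB$, and has circulation $\Gamma$. It is of the form
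\begin{equation}\label{u}
	\mathbf{u}=\nabla\Phi_\zeta+\Gamma\mathbf{u}_\circ .
\end{equation}
Here $\Phi_\zeta=O(r^{-1})$ is linear in $\zeta$, with $\nabla\Phi_\zeta=O(r^{-2})$. The field $\mathbf{u}_\circ=\mathbf{b}_3\times\mathbf{X}/(2\pi r^2)+O(r^{-2})$ is tangent to $\dB$ and has unit circulation.

We define the average of a function over the boundary by
\[
	\av(f)=\oint_{\dB}f\,\mathbf{u}_\circ\cdot d\mathbf{l},
\]
so that $\av(1)=1$. As in \cite{VKM10}, the origin is placed at the \emph{\textbf{conformal center}}, the point for which $\av(X)=\av(Y)=0$. This is only a choice of coordinates, since we do not require $\M_b$ to be diagonal.

\paragraph{Kinetic Energy.} The added mass matrix is defined by $\zeta^T\M_f\xi=\int_{\F}\nabla\Phi_\zeta\cdot\nabla\Phi_\xi\,dV$. If $\mathbf{w}=O(r^{-1})$ is divergence-free and $\mathbf{w}\cdot\mathbf{n}=\xi\cdot\mathbf{n}$ on $\dB$ for some $\xi\in\se$, the divergence theorem gives
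\begin{equation}\label{green}
	\int_{\F}\nabla\Phi_\zeta\cdot\mathbf{w}\,dV=-\oint_{\dB}\Phi_\zeta\,\xi\cdot\mathbf{n}\,dl=\zeta^T\M_f\xi ,
\end{equation}
where the second equality is the first one applied to $\mathbf{w}=\nabla\Phi_\xi$. Taking $\mathbf{w}=\mathbf{u}_\circ$ and $\xi=0$ shows that the two terms of \eqref{u} are orthogonal. The total energy is therefore
\begin{equation}\label{energy}
	T=\tfrac12\,\zeta^T\M\zeta,\qquad \M=\M_b+\M_f,
\end{equation}
once we drop the infinite constant $\frac12\Gamma^2\int\Vert\mathbf{u}_\circ\Vert^2dV$. This is the regularization used by \cite{VKM10}.

\paragraph{Stream Functions.} We write $\nabla^\perp f=(f_Y,-f_X)$ and $\{f,k\}=f_Xk_Y-f_Yk_X$. Differentiation gives the familiar identity
\begin{equation}\label{comm}
	(\nabla^\perp f\cdot\nabla)\nabla^\perp k-(\nabla^\perp k\cdot\nabla)\nabla^\perp f=-\nabla^\perp\{f,k\}.
\end{equation}
For any one-form $\alpha$ we have $\alpha(\nabla^\perp\chi)\,dV=\alpha\wedge\dd\chi=\chi\,\dd\alpha-\dd(\chi\alpha)$. Hence
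\begin{equation}\label{stokes}
	\int_{\F}\alpha(\nabla^\perp\chi)\,dV=\int_{\F}\chi\,\dd\alpha+\oint_{\dB}\chi\,\alpha,
\end{equation}
provided that the integrals converge and $\chi\alpha=O(r^{-2})$.

The rigid field $\xi=(\Omega,\mathbf{V})$ has the stream function
\[
	h_\xi=V_xY-V_yX-\tfrac{\Omega}{2}\big(r^2-\av(r^2)\big),
\]
normalized so that $\av(h_\xi)=0$. With $[\xi,\xi']=(0,\mathbf{b}_3\times(\Omega\mathbf{V}'-\Omega'\mathbf{V}))$ the bracket of $\se$, we find
\begin{equation}\label{cocycle}
	\{h_\xi,h_{\xi'}\}=h_{[\xi,\xi']}+\det(\mathbf{V},\mathbf{V}').
\end{equation}

\section{The Body and the Fluid: Geometric Description}
\label{sec:geom}

\paragraph{Configurations.} The configuration space $Q$ consists of the pairs $(g,\varphi)$, where $g\in SE(2)$ and $\varphi:\F\to g\F$ is a diffeomorphism preserving $dV$. The group $\Diff$ of diffeomorphisms of $\F$ preserving $dV$ acts by $(g,\varphi)\cdot\phi=(g,\varphi\circ\phi)$. Two configurations lie on the same orbit exactly when they have the same $g$. Seen from the body, the fluid configuration is the map $\eta=g^{-1}\circ\varphi$ of $\F$ onto itself.

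\paragraph{Variations.} Let $(g,\varphi)$ depend smoothly on finitely many parameters $s=(s^i)$, and put $\partial_i=\partial/\partial s^i$. In the body frame, the variations of the body and of the fluid are
\[
	\xi_i=g^{-1}\partial_i g=(\Omega_i,\mathbf{V}_i),\qquad \mathbf{w}_i=g^\ast(\partial_i\varphi\circ\varphi^{-1}).
\]
Differentiating $\varphi=g\circ\eta$ gives
\begin{equation}\label{rel}
	\partial_i\eta=(\mathbf{w}_i-\xi_i)\circ\eta,
\end{equation}
so $\mathbf{w}_i-\xi_i$ is divergence-free and tangent to $\dB$.

\cite{VKM10} leave the behavior at infinity implicit. We use the word \emph{\textbf{family}} when each $\mathbf{w}_i$ and all its $s$-derivatives are $O(r^{-2})$, locally uniformly in $s$. This is the decay rate of the potential flows $\nabla\Phi_\xi$; section~\ref{sec:out} shows that a circulatory tail may be added. Differential forms are understood through their pull-backs to families.

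Through every $(g,\varphi)$ there passes a family that is a local section of $Q\to SE(2)$. Indeed, let $\beta$ be a compactly supported function equal to $1$ near $\mathcal{B}$, and let $\psi_\xi$ be the time-one flow of $\nabla^\perp(\beta h_\xi)$. For small $\xi$ we have $\psi_\xi=\exp\xi$ on $\mathcal{B}$, so we may take $\xi\mapsto(g\exp\xi,\,g\circ\psi_\xi\circ\eta)$.

\paragraph{The Phase Space.} The kinetic energy identifies covectors with velocities. A point of $T^\ast Q$ is thus a quadruple $z=(g,\varphi,\zeta,\mathbf{u})$, where $\mathbf{u}=O(r^{-1})$ is divergence-free and $\mathbf{u}\cdot\mathbf{n}=\zeta\cdot\mathbf{n}$ on $\dB$. Relabeling changes only $\varphi$. The canonical one-form is
\begin{equation}\label{Theta}
	\Theta(\partial_i)=\zeta^T\M_b\xi_i+\int_{\F}\mathbf{u}\cdot\mathbf{w}_i\,dV,
\end{equation}
and the symplectic form is $\dd\Theta$. Likewise, on $T^\ast SE(2)=SE(2)\times\se^\ast$ we put $\Theta_\can=\langle\pi,g^{-1}\dd g\rangle$ and $\omega_\can=\dd\Theta_\can$.\footnote{Thus $\omega_\can=\dd p\wedge\dd q$, and the Hamiltonian vector field $Z$ of $H$ satisfies $\mathbf{i}_Z\omega=-\dd H$. With the convention $\dd q\wedge\dd p$, theorem~\ref{thm:main} holds as stated when $\Gamma$ is measured clockwise.}

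\paragraph{The Momentum Map.} An infinitesimal relabeling of compact support is a field $\nabla^\perp\chi$, with $\chi$ compactly supported and constant on $\dB$. It generates the variation $\xi=0$, $\mathbf{w}=\eta_\ast\nabla^\perp\chi$. The momentum map $J$ is the value of $\Theta$ on this variation. With $\alpha=\mathbf{u}\cdot\dd\mathbf{X}$, a change of variables and \eqref{stokes} give
\[
	\langle J(z),\nabla^\perp\chi\rangle=\int_{\F}\chi\,\dd(\eta^\ast\alpha)+\chi|_{\dB}\oint_{\dB}\eta^\ast\alpha .
\]
So $J(z)$ is the pair formed by the vorticity and the circulation of $\eta^\ast\alpha$, and the coadjoint action is the pull-back of this one-form. Every element of $\Diff$ maps $\dB$ onto itself, preserving its orientation, and hence preserves both closedness and circulation. This has two consequences: the whole group fixes $(0,\Gamma)$, and $J(z)=(0,\Gamma)$ exactly when $\mathbf{u}$ is the field \eqref{u}.

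It follows that $J^{-1}(0,\Gamma)=Q\times\se$. The map
\begin{equation}\label{rho}
	\rho:J^{-1}(0,\Gamma)\to T^\ast SE(2),\qquad \rho(z)=(g,\M\zeta),
\end{equation}
is onto, and its fibers are the $\Diff$-orbits. By the definition of \cite{MW74}, the reduced symplectic form is the two-form whose pull-back by $\rho$ is the restriction of $\dd\Theta$. There is at most one such form, because the families constructed above give local sections of $\rho$.

\section{Derivation of the Reduced Equations from Stream Functions}
\label{sec:red}

\subsection{Reduction by Particle Relabeling}

\paragraph{The One-Form $\kappa$.} Consider a family in $Q$. The flux of $\mathbf{w}_i$ through $\dB$ equals that of $\xi_i$, which is zero, so $\mathbf{w}_i=\nabla^\perp\chi_i$ for a single-valued function $\chi_i$. Since $\nabla\chi_i=O(r^{-2})$, this function has a limit at infinity, which we take to be zero. Integrating along rays shows that $\chi_i$ is smooth in $s$, and that $\chi_i$ and its $s$-derivatives are $O(r^{-1})$.

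As $\mathbf{w}_i-\xi_i$ is tangent to $\dB$, the function $\chi_i-h_{\xi_i}$ takes a constant value $\kappa_i$ there. We put $\kappa=\sum_i\kappa_i\,\dd s^i$ and
\begin{equation}\label{h}
	h_i=h_{\xi_i}+\kappa_i,\qquad\text{so that}\qquad \chi_i=h_i\ \text{ on }\dB\quad\text{and}\quad\av(h_i)=\kappa_i .
\end{equation}

\begin{proposition}\label{prop:theta}
On $J^{-1}(0,\Gamma)$ we have $\Theta=\rho^\ast\Theta_\can+\Gamma\kappa$.
\end{proposition}

\begin{proof}
Substitute \eqref{u} into \eqref{Theta}. By \eqref{green}, the term $\nabla\Phi_\zeta$ contributes $\zeta^T\M_f\xi_i$. The form $\mathbf{u}_\circ\cdot\dd\mathbf{X}$ is closed, so by \eqref{stokes} the term $\Gamma\mathbf{u}_\circ$ contributes $\Gamma\av(\chi_i)=\Gamma\kappa_i$. Hence $\Theta(\partial_i)=\zeta^T\M\xi_i+\Gamma\kappa_i$.
\end{proof}

\paragraph{Mixed Partial Derivatives.} It remains to find $\dd\kappa$.

\begin{proposition}\label{prop:mc}
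For every family,
\begin{equation}\label{mc}
	\partial_i h_j-\partial_j h_i+\{h_i,h_j\}=0 .
\end{equation}
In particular, $\dd\kappa=-\dd x_0\wedge\dd y_0$.
\end{proposition}

\begin{proof}
Put $f_i=\chi_i-h_i$. By \eqref{rel} we have $\partial_i\eta=(\nabla^\perp f_i)\circ\eta$. In view of \eqref{comm}, the equality $\partial_i\partial_j\eta=\partial_j\partial_i\eta$ says that the function
\[
	E=\partial_i f_j-\partial_j f_i-\{f_i,f_j\}
\]
has $\nabla^\perp E=0$, so it is constant on $\F$. We evaluate it on the body and at infinity.

On $\dB$ the functions $f_i$ and $f_j$ vanish for all $s$. Their $s$-derivatives therefore vanish there, and their gradients are parallel. Hence $E=0$.

At infinity we have $\partial_i\chi_j=O(r^{-1})$, $\nabla\chi_i=O(r^{-2})$ and $\nabla h_i=O(r)$, so that
\[
	0=-E=\partial_i h_j-\partial_j h_i+\{h_i,h_j\}+O(r^{-1}).
\]
A polynomial that tends to zero at infinity is zero, and \eqref{mc} follows. Averaging \eqref{mc}, and using \eqref{cocycle} and \eqref{h}, we obtain
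\[
	\partial_i\kappa_j-\partial_j\kappa_i=-\det(\mathbf{V}_i,\mathbf{V}_j)=-\det(\partial_i\mathbf{x}_0,\partial_j\mathbf{x}_0). \qedhere
\]
\end{proof}

\paragraph{Summary.} We have now proved the theorem of \cite{VKM10}. Let $\mathbf{e}_x^\ast,\mathbf{e}_y^\ast\in\se^\ast$ be the covectors that pick out $V_x$ and $V_y$.

\begin{theorem}\label{thm:main}
The following statements hold for every $\Gamma\in\mathbb{R}$.
\begin{itemize}
	\item Every element of $\Diff$ fixes the momentum value $(0,\Gamma)$.
	\item The map \eqref{rho} induces a symplectic isomorphism from $J^{-1}(0,\Gamma)/\Diff$ onto $T^\ast SE(2)$ with the form
	\[
		\omega_\Gamma=\omega_\can-\Gamma\,\dd x_0\wedge\dd y_0 .
	\]
	This form is left-invariant, and equals $\omega_\can-\Gamma\,\mathbf{e}_x^\ast\wedge\mathbf{e}_y^\ast$ over the identity.
	\item The kinetic energy descends to $H_{\mathrm{red}}(g,\pi)=\frac12\pi^T\M^{-1}\pi$, where $\M=\M_b+\M_f$.
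\end{itemize}
\end{theorem}

\begin{proof}
The first statement, and the fact that $\rho$ induces a bijection, were shown in section~\ref{sec:geom}. Propositions~\ref{prop:theta} and~\ref{prop:mc} give $\dd\Theta=\rho^\ast\omega_\Gamma$. The form $\omega_\Gamma$ is closed, and it is nondegenerate because it differs from $\omega_\can$ by a form on the base. It is left-invariant because rigid motions preserve area. The last statement is \eqref{energy} with $\pi=\M\zeta$.
\end{proof}

\subsection{Reduction by Rigid Motions}

\paragraph{The Equations of Motion.} Write $\pi=(\Pi,\mathbf{P})$ and $\mathbf{p}=R_\theta\mathbf{P}$, so that $\Theta_\can=\Pi\,\dd\theta+\mathbf{p}\cdot\dd\mathbf{x}_0$. Let $H$ be any function of $\pi$, and put $(\Omega,\mathbf{V})=\partial H/\partial\pi$. In the coordinates $(\theta,\mathbf{x}_0,\Pi,\mathbf{p})$, Hamilton's equations for $\omega_\Gamma$ are
\[
	\dot\theta=\Omega,\qquad \dot{\mathbf{x}}_0=R_\theta\mathbf{V},\qquad \dot\Pi=-\frac{\partial H}{\partial\theta},\qquad \dot{\mathbf{p}}=\Gamma\,\mathbf{b}_3\times\dot{\mathbf{x}}_0 .
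\]
The last equation displays the Kutta-Zhukowski force. Since $\partial\mathbf{P}/\partial\theta=\mathbf{P}\times\mathbf{b}_3$ at fixed $\mathbf{p}$, we get
\begin{equation}\label{CL}
	\dot\Pi=(\mathbf{P}\times\mathbf{V})\cdot\mathbf{b}_3,\qquad
	\dot{\mathbf{P}}=\mathbf{P}\times\Omega\mathbf{b}_3+\Gamma\,\mathbf{b}_3\times\mathbf{V}.
\end{equation}
For $H=H_{\mathrm{red}}$ these are the \emph{\textbf{Chaplygin-Lamb equations}}.

\paragraph{The Poisson Bracket and its Leaves.} The reduced bracket on $\se^\ast=T^\ast SE(2)/SE(2)$ is defined by $\dot F=\{F,H\}_\Gamma$. Taking $H=P_x$ and $H=P_y$ in \eqref{CL} gives
\begin{equation}\label{bracket}
	\{\Pi,P_x\}_\Gamma=-P_y,\qquad \{\Pi,P_y\}_\Gamma=P_x,\qquad \{P_x,P_y\}_\Gamma=-\Gamma .
\end{equation}
For $\Gamma\neq0$ this bracket has rank two everywhere, and \eqref{CL} preserves $\Pi+\Vert\mathbf{P}\Vert^2/(2\Gamma)$ for every $H$. The symplectic leaves are therefore the level sets of this function, which are paraboloids of revolution.\footnote{The factor $2$ is missing from the Casimir function printed in the arXiv version of \cite{VKM10}.}

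\section{The Origin of the Oscillator Group}
\label{sec:osc}

\paragraph{The Group of Stream Functions.} By \eqref{cocycle}, the polynomials $h_\xi+c$, with $\xi\in\se$ and $c\in\mathbb{R}$, form a Lie algebra $\osc$ under the Poisson bracket. It is the central extension of $\se$ by the cocycle $\det(\mathbf{V},\mathbf{V}')$. The corresponding group is $\Osc=SE(2)\times\mathbb{R}$, with product
\[
	(g,\tau)(g',\tau')=\big(gg',\ \tau+\tau'+\tfrac12\det(\mathbf{x}_0,R_\theta\mathbf{x}_0')\big).
\]
Its left Maurer-Cartan form is $\big(g^{-1}\dd g,\ \dd\tau-\frac12\det(\mathbf{x}_0,\dd\mathbf{x}_0)\big)$. We write elements of $\osc^\ast$ as $(\pi,p)$, where $p$ is the value on the constant function $1$.

\paragraph{From the Fluid to the Group.} Equation \eqref{mc} is the Maurer-Cartan equation of $\Osc$. Explicitly, for a family parametrized by a ball, proposition~\ref{prop:mc} shows that $\kappa+\frac12\det(\mathbf{x}_0,\dd\mathbf{x}_0)=\dd\tau$ for some function $\tau$. The map $(g,\tau)$ into $\Osc$ then has left-trivialized derivatives $h_i$. Proposition~\ref{prop:theta} now reads $\Theta(\partial_i)=\langle(\pi,\Gamma),h_i\rangle$. On irrotational flows, $\Theta$ is thus locally the pull-back of the canonical one-form of $T^\ast\Osc$, and the circulation is the momentum conjugate to $\tau$. This is the direct derivation that \cite{VKM10} asked for. We also recover their description of the dynamics.

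\begin{theorem}
The map $\pi\mapsto(\pi,\Gamma)$ is a Poisson embedding of $\se^\ast$, with the bracket \eqref{bracket}, into $\osc^\ast$ with its minus Lie-Poisson bracket. The motions of the body with circulation $\Gamma$ are the projections to $SE(2)$ of the geodesics with $p=\Gamma$ of the left-invariant metric $\Vert h_\xi+c\Vert^2=\xi^T\M\xi+c^2$ on $\Osc$.
\end{theorem}

\begin{proof}
By \eqref{cocycle}, the minus Lie-Poisson bracket has $p$ as a Casimir function and is otherwise given by \eqref{bracket} with $p$ in place of $\Gamma$. Geodesics of a left-invariant metric are the curves whose body momentum follows the minus Lie-Poisson flow of the kinetic energy (see \cite{Ar66}). Here that energy is $H_{\mathrm{red}}+\frac12p^2$. On $p=\Gamma$ its flow is \eqref{CL}, together with $g^{-1}\dot g=\M^{-1}\pi$.
\end{proof}

In particular, the paraboloids found above are coadjoint orbits of $\Osc$. Since the central subgroup $\mathbb{R}$ acts trivially, they are the orbits of an affine action of $SE(2)$ on the hyperplane $p=\Gamma$.

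\section{Concluding Remarks}
\label{sec:out}

We have obtained the reduced symplectic form and the oscillator group from the single identity \eqref{mc}. We end with two remarks, neither of which is needed above.

\paragraph{Curvature.} The Neumann connection assigns to a variation $(\xi_i,\mathbf{w}_i)$ the field $\mathbf{w}_i-\nabla\Phi_{\xi_i}$. By \eqref{green} and \eqref{stokes}, the pairing of this field with $\Gamma\mathbf{u}_\circ$ is $\Gamma\kappa_i$. Thus $\Gamma\kappa$ is the $(0,\Gamma)$-component of the connection, and proposition~\ref{prop:mc} gives the corresponding component of its curvature. The interpretation of the lift as a curvature, which is the starting point of the computation in \cite{VKM10}, is here a consequence.

\paragraph{Variations with a Circulatory Tail.} The physical velocity \eqref{u} decays only like $r^{-1}$, so one may wish to allow fluid variations $\mathbf{w}_i+\gamma_i(s)\mathbf{u}_\circ$, with $\mathbf{w}_i$ decaying as before. This does not change the result. The function $f_i$ acquires the term $\gamma_i\Psi_\circ$, where $\Psi_\circ$ is the stream function of $\mathbf{u}_\circ$ that vanishes on $\dB$. The gradient of $\Psi_\circ$ is radial and $O(r^{-1})$, up to an error $O(r^{-2})$, so $\{\Psi_\circ,h_j\}=O(r^{-1})$. The proof of proposition~\ref{prop:mc} then gives
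\[
	\partial_i h_j-\partial_j h_i+\{h_i,h_j\}=(\partial_i\gamma_j-\partial_j\gamma_i)\Psi_\circ+O(r^{-1}).
\]
The left side is a polynomial and $\Psi_\circ$ grows logarithmically. Hence \eqref{mc} still holds, and $\gamma=\sum_i\gamma_i\,\dd s^i$ is closed. The only new term in $\Theta$ is $\Gamma\gamma\int\Vert\mathbf{u}_\circ\Vert^2dV$. However this constant integral is regularized, the term is closed and contributes nothing to $\dd\Theta$.

\end{document}
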